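# Existential Presburger Arithmetic with an Oscillating Recurrence in the Counting Hierarchy by Variable Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a decision procedure for the existential theory of $(\mathbb Z,0,1,+,<,U)$, where $U$ is the set of values of an irreducible integer linear recurrence with two dominant roots whose quotient is not a root of unity. An example is $u_n=(2+i)^n+(2-i)^n$. For non-degenerate sequences of this kind, the full first-order theory was recently proved undecidable. Our procedure runs in NP with an oracle for PosSLP, and hence within the counting hierarchy.

The same bound holds for two irreducible recurrences with one dominant root each, such as the Fibonacci numbers and the powers of two. For two sets of powers, decidability was known without a complexity bound. The procedure adapts the non-deterministic elimination of leading exponentials that Chistikov, Mansutti and Starchak developed for integer linear-exponential programming.

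## 1 Introduction

Presburger arithmetic is the first-order theory of $(\mathbb Z,0,1,+,<)$. Its existential fragment is NP-complete, and it stays in NP when the function $x\mapsto 2^x$ is added [3]. The full theory remains decidable when one adds a predicate for the Fibonacci numbers, or for a similar sequence that grows like a single real exponential [13].

This paper concerns sequences that oscillate. An *integer linear recurrence sequence* (LRS) is a sequence of integers satisfying $u_{n+d}=p_1u_{n+d-1}+\dots+p_du_n$, where the $p_i$ are integers and the order $d\ge1$ is minimal. It is *irreducible* if its characteristic polynomial $x^d-p_1x^{d-1}-\dots-p_d$ is irreducible over $\mathbb Q$. The roots of largest modulus are called *dominant*. For example, $u_n=(2+i)^n+(2-i)^n$ satisfies $u_{n+2}=4u_{n+1}-5u_n$ and begins

$$2,\ 4,\ 6,\ 4,\ -14,\ -76,\ -234,\ -556,\ -1054,\ -1436,\ -474,\ 5284,\ \dots$$

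Its signs and relative sizes follow an irrational rotation. Karimov, Nieuwveld and Ouaknine [8] recently proved that adding the set of values of such a sequence makes Presburger arithmetic undecidable. To our knowledge, decidability of the existential fragment was open. Our main result settles it.

**Theorem 1.** *Let $(u_n)$ be an irreducible integer LRS with exactly two dominant roots, whose quotient is not a root of unity. Let $U=\{u_n:n\in\mathbb N\}$. The existential theory of $(\mathbb Z,0,1,+,<,U)$ is decidable, and belongs to $\mathrm{NP}^{\mathrm{PosSLP}}$.*

PosSLP asks whether an arithmetic circuit over $1,+,-,\times$ computes a positive integer. It lies in the counting hierarchy [1], so the theory lies in the counting hierarchy and in PSPACE. The sequence is fixed, and the input sentence may contain literals of both forms $t\in U$ and $t\notin U$.

The two dominant roots may also come from two different sequences.

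**Theorem 2.** *Let $U$ and $V$ be the sets of values of two irreducible integer LRS, each with a single dominant root, of modulus greater than $1$. The existential theory of $(\mathbb Z,0,1,+,<,U,V)$ belongs to $\mathrm{NP}^{\mathrm{PosSLP}}$.*

**Corollary 3.** *Both theories are NP-complete when restricted to sentences with a bounded number of occurrences of $U$ and $V$.*

Decidability in Theorem 2 was known when $U$ and $V$ are the sets of powers of two integers [7]. We are not aware of an earlier complexity bound even in that case. Searching for a small solution cannot give such a bound. For a suitable constant $J$, the system

$$x_i\in 2^{\mathbb N}\ \ (1\le i\le k+1),\qquad y_i\in3^{\mathbb N},\quad 0<y_i-x_i<x_{i+1},\quad x_i>2^Jx_{i+1}\ \ (1\le i\le k) \tag{1}$$

is satisfiable, but in every solution $x_1$ exceeds a tower of twos of height $\Omega(k)$. See Section 6.2 and Appendix A.

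Our method comes from Chistikov, Mansutti and Starchak [3], who solve a linear-exponential system from its largest exponential downwards. They split each constraint into a leading part and a least significant part, and they remove variables by Gauss–Jordan steps on guessed pivot constraints. The system stays small, and no solution is ever written down.

In our setting the leading exponential is a point of a plane, and what matters is its direction. Either this direction decides every constraint in which the exponential occurs, or it is close to a single critical line. In the second case, the distance from that line behaves like a free real variable and can be pivoted away.

**A look ahead.** Section 2 reviews earlier work. Section 3 introduces a setting that covers both theorems, together with the number theory we need. Section 4 removes the ordinary integer variables. Section 5 outlines the procedure, Section 6 explains its two algorithms, and Section 7 bounds their running time. Section 8 derives the results stated above. Proofs not given in the body are in the appendices.

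## 2 Arithmetic theories with powers and recurrences

*One dominant root.* Semenov's quantifier elimination [13] covers a single irreducible LRS with one positive dominant root. The NP procedure of [3] handles exponentiation in one integer base. Its non-deterministic Gauss–Jordan elimination develops an observation of Weispfenning [15].

*Two sets of powers.* Hieronymi and Schulz [6] proved that Presburger arithmetic with the powers of two multiplicatively independent integers is undecidable. Decidability of the existential fragment, listed as open in [3], was proved by Karimov, Luca, Nieuwveld, Ouaknine and Worrell [7]. For coprime bases, Nieuwveld [11] extended this to Büchi's valuation predicates, which we do not treat. Linear equations in the terms of two recurrences with one dominant root each were studied by Ziegler [16].

The paper [7] is the closest to ours, and two of our ingredients have counterparts there. The first is the repeated use of Baker's theorem along a sum, which goes back to Stewart [14]. The second is the use of Kronecker's theorem to extend a solution of strict inequalities by a much larger pair of powers. The elimination in [7] is of Fourier–Motzkin type. Negated predicates are removed there at the outset, by placing a non-power between two consecutive powers. We know of no such rewriting for an oscillating sequence, so we carry negated predicates through the whole procedure.

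*Two dominant roots.* Effective lower bounds for the terms of such sequences and for their differences are classical [10]. Nieuwveld and Ouaknine [12] proved decidability of the monadic second-order theory of $(\mathbb N,<)$ expanded with their non-negative values. The undecidability theorem of [8] allows addition, and applies to every integer LRS with exactly two non-repeated dominant roots that meets a non-degeneracy condition. Neither [3] nor [7] treats predicates of this kind.

## 3 Preliminaries

Logarithms are natural unless a base is shown. Constants, including those in $O(\cdot)$, depend only on the fixed recurrences.

We write $h$ for the absolute logarithmic Weil height [2]. It satisfies $h(xy)\le h(x)+h(y)$, $h(1/x)=h(x)$ and $h(x_1+\dots+x_k)\le\sum_i h(x_i)+\log k$. In a fixed number field, all conjugates of a non-zero $x$ have modulus between $e^{-O(h(x))}$ and $e^{O(h(x))}$.

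**Two settings.** We work in one of the following settings.

- **(C)** $\lambda$ is a non-real algebraic integer. Its conjugates other than $\lambda,\bar\lambda$ have smaller modulus, and $\lambda/\bar\lambda$ is not a root of unity. These conditions force $|\lambda|>1$.
- **(R)** $\alpha,\beta>1$ are multiplicatively independent real algebraic integers. Each exceeds the moduli of its other conjugates.

| | (C) | (R) |
|---|---|---|
| roots $\gamma_1,\gamma_2$ | $\lambda,\bar\lambda$ | $\alpha,\beta$ |
| algebra $A$ | $\mathbb Q(\lambda)$ | $\mathbb Q(\alpha)\times\mathbb Q(\beta)$ |
| group $\Gamma$ | $\{\lambda^n:n\in\mathbb Z\}$ | $\{(\alpha^n,\beta^m):n,m\in\mathbb Z\}$ |
| plane $E$ | $\{(z,\bar z):z\in\mathbb C\}$ | $\mathbb R^2$ |
| group $E^+$ | $E\setminus\{0\}$ | $\mathbb R_{>0}^2$ |

The plane $E$ is a two-dimensional real algebra under componentwise operations, and $E^+$ is open in it. We regard $A$ as a subset of $E$, in setting (C) through $z\mapsto(z,\bar z)$. The components of $x\in E$ are $x^{(1)}$ and $x^{(2)}$.

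Put $K=\mathbb Q(\gamma_1,\gamma_2,i)$ and $E_K=E\cap K^2$. The height of an element of $E_K$ is the larger of the heights of its components.

For $x\in E$, let $\operatorname{tr}x=x^{(1)}+x^{(2)}\in\mathbb R$. For $x\in A$, let $\operatorname{Tr}x\in\mathbb Q$ be the sum of $\sigma(x)$ over all ring homomorphisms $\sigma:A\to\mathbb C$. Two of these homomorphisms give the components of $x$; we call the others *minor*.

**Predicates.** Let $\Gamma_{\ge0}$ consist of the elements of $\Gamma$ with non-negative exponents. We fix finitely many predicates

$$U_a=\{\operatorname{Tr}(ag):g\in\Gamma_{\ge0}\}\subseteq\mathbb Z .$$

Here $a\in A$ is non-zero, and in setting (R) one component of $a$ is zero. So each $U_a$ is the set of values of one LRS.

**Levels.** The *level* of $g\in\Gamma$ is $\ell(g)=\log\max(|g^{(1)}|,|g^{(2)}|)$. We call $g$ *balanced* if $\log|g^{(1)}|$ and $\log|g^{(2)}|$ differ by at most $b=\log\max(|\gamma_1|,|\gamma_2|)$.

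In setting (C) every $g$ is balanced. In setting (R) the value $\operatorname{Tr}(ag)$ depends on only one exponent of $g$, and the other can be chosen to make $g$ balanced. Thus every element of $U_a$ comes from a balanced $g\in\Gamma_{\ge0}$. For balanced $g$ and $g'$, the exponents and the height of $g/g'$ are $O(|\ell(g)-\ell(g')|+1)$.

**Computing with large numbers.** We store elements of $A$ and $K$ by their coordinates in fixed rational bases. Each coordinate is a quotient of two arithmetic circuits. Field operations are fixed rational functions of the coordinates, and powers with binary exponents are obtained by repeated squaring. By the Tarski–Seidenberg theorem, the sign of a real element of $K$ is determined by the signs of finitely many fixed integer polynomials in its coordinates. A sign test therefore costs $O(1)$ calls to PosSLP.

**Three number-theoretic lemmas.** The first says that elements of $\Gamma$ approach every direction in $E^+$. We write $\Gamma^P$ for the subgroup of $P$-th powers.

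**Lemma 4.** *For every $P\ge1$, every coset of $\Gamma^P$ in $\Gamma$ and every $w\in E^+$, there are elements $g_\nu$ of the coset and reals $R_\nu\to+\infty$ such that $g_\nu/R_\nu\to w$.*

The second says that a sum of large terms either vanishes in $A$ or has large trace.

**Lemma 5.** *There is a constant $C$ with the following property. Let $H\ge k\ge1$ and $N\ge H^2(Ck)^{2k}$. Let $c_1,\dots,c_k\in A$ have height at most $H$, and let $g_1,\dots,g_k\in\Gamma$ be balanced and of level at least $N$. If $F=\sum_i c_ig_i\ne0$, then $\operatorname{tr}F$ and $\operatorname{Tr}F$ have the same sign, and both have absolute value at least $e^{N/2}$.*

**Lemma 6.** *(a) An interval of length $R$ contains $O(\log(R+2))$ elements of $U_a$.*

*(b) Given $N\ge2$ in binary and circuits for a rational $s$ with $|s|\le e^N$, one can decide whether $s\in U_a$ in polynomial time with a PosSLP oracle.*

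## 4 Eliminating the linear variables

A *recurrence system* has the form

$$M\mathbf x=B\mathbf y+\mathbf c,\qquad \mathbf x\in\mathbb N^n,\qquad y_i\in U_{a_i}\ \ (1\le i\le k),\qquad \mathbf w_j\cdot\mathbf x\notin U_{a'_j}\ \ (1\le j\le m), \tag{2}$$

where $M,B,\mathbf c$ and the $\mathbf w_j$ have integer entries written in binary.

In [3], integer variables are removed by guessing nearly tight constraints together with a bounded amount of slack. We need the resulting point to avoid the forbidden sets as well. Since these sets are sparse, a little extra slack suffices. We prove this with the proximity argument of Cook, Gerards, Schrijver and Tardos [4], in a form close to the one used for quantifier elimination in [5].

**Lemma 7.** *If (2) has a solution $(\mathbf x,\mathbf y)$, then it has a solution $(Q\mathbf y+\mathbf q,\mathbf y)$, where the rational matrix $Q$ and the rational vector $\mathbf q$ have bit size polynomial in the size of (2).*

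Substitute $\mathbf x=Q\mathbf y+\mathbf q$ and $y_i=\operatorname{Tr}(a_ig_i)$ in (2). This gives a system $\Psi$ in variables $g_1,\dots,g_k$ ranging over $\Gamma_{\ge0}$. Its constraints have the forms

$$t=0,\qquad t\ge0,\qquad t\in\mathbb Z,\qquad t\notin U_a,$$

where each *term* $t$ is $\operatorname{Tr}(c_1g_1+\dots+c_kg_k)+c_0$ with $c_1,\dots,c_k\in A$ and $c_0\in\mathbb Q$. Every solution of $\Psi$ yields a solution of (2). If (2) is satisfiable, then for some $Q$ and $\mathbf q$ the system $\Psi$ has a solution in balanced elements.

**Periods.** Let $D$ be a common denominator of $Q$ and $\mathbf q$. The constraints $t\in\mathbb Z$ depend only on $\mathbf y$ modulo $D$.

Let $d$ be the larger of the degrees of $\gamma_1$ and $\gamma_2$, and put $n_1=\lceil d\log_2D\rceil$. Call $P\ge1$ a *period* if $\gamma_j^{n_1+P}\equiv\gamma_j^{n_1}$ modulo $D\,\mathbb Z[\gamma_j]$ for $j=1,2$. If the exponents of $g_i$ are at least $n_1$, then $y_i\bmod D$ depends only on the coset $g_i\Gamma^P$.

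A period $P\le D^{2d}$ exists. Indeed, the ring $\mathbb Z[\gamma_j]/(D)$ has at most $D^d$ elements, so the ideals generated by $\gamma_j^n$ stabilise by $n=n_1$. Multiplication by $\gamma_j$ permutes the stable ideal. The product of the two cycle lengths is a period.

## 5 Solving recurrence systems: an overview

The procedure consists of two non-deterministic algorithms. A branch that fails an **assert** rejects, and the procedure accepts if some branch returns true.

**Algorithm 1 (RecSat).** This is the main procedure. It divides the variables of $\Psi$ into *small* ones, whose exponents have polynomially many bits and are guessed, and *large* ones. It checks the constraints in which the large variables cancel out. The remaining conditions form a system of the following kind.

**Homogeneous systems.** A *homogeneous system* has variables $z_1,\dots,z_k$, each with a prescribed coset of $\Gamma^P$, and one further unknown $\tau$, called the *scale*. Its constraints are

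$$\text{equations } F=0,\qquad \text{inequalities } \operatorname{tr}(\tau F)>0,\qquad \text{exclusions } F\notin a\Gamma,$$

where each $F=\sum_i c_iz_i$ is a linear form with coefficients in $E_K$. A *solution* assigns an element of $E^+$ to $\tau$ and an element of the prescribed coset to each $z_i$.

The scale stands for a huge common factor from $\Gamma^P$. Only the direction of that factor matters, and by Lemma 4 the direction is essentially arbitrary.

A solution is *regular* if the values of the $z_i$ are balanced, both components of $\tau$ have modulus in $[1/2,2]$, and $\tau^{(1)}/\tau^{(2)}$ is transcendental. The last condition gives

$$\operatorname{tr}(\tau x)=0\ \Longrightarrow\ x=0\qquad\text{for all }x\in E_K. \tag{3}$$

**Algorithm 2 (ElimLead).** This procedure removes one variable $z$ from a homogeneous system, intended to be the variable of highest level. Each form is written as $cz+F'$, where $z$ does not occur in $F'$. We call $c$ the *leading coefficient* and, following [3], we call $F'$ the *least significant part*. The procedure either merges $z$ with a variable of nearby level, or eliminates it using the leading coefficients and at most one pivot.

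## 6 Algorithms 1–2: a walkthrough

### 6.1 Algorithm 1: small and large variables

Let $H\ge k+1$ be a polynomially bounded integer that exceeds $\log D$ and the heights of all coefficients and constants of $\Psi$. Put

$$N_0=H^2\big(C(k+1)\big)^{2k+2},$$

where $C$ is a sufficiently large constant for which Lemma 5 holds. Let $N^*=O(8^kN_0)$ bound the exponents of the elements of $\Gamma_{\ge0}$ of level at most $8^kN_0$.

Once the small variables have values, each term becomes $t=\operatorname{Tr}F+s$. Here $F$ is a linear form in the large variables and $s$ is a rational number.

> **Algorithm 1** RecSat
>
> **Input:** a recurrence system (2).
> **Ensuring:** some branch returns true if and only if the system is satisfiable.
>
> 1. **guess** $Q$ and $\mathbf q$ of the size given by Lemma 7; construct $\Psi$.
> 2. **guess** $P\le D^{2d}$; **assert** that $P$ is a period.
> 3. **guess** which variables are small. For each small variable, **guess** a value in $\Gamma_{\ge0}$ with exponents at most $N^*$. For each large variable, **guess** a coset of $\Gamma^P$.
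> 4. **assert** the constraints $t\in\mathbb Z$, evaluating each large variable at a representative of its coset with exponents in $[n_1,n_1+P)$.
> 5. Let $\Phi$ be the homogeneous system on the large variables with no constraints.
> 6. **foreach** other constraint of $\Psi$, with term $t=\operatorname{Tr}F+s$, **guess** $\kappa\in\{0,+1,-1\}$:
>    - (a) If $\kappa=0$, **assert** that the constraint holds with $s$ in place of $t$, and add $F=0$ to $\Phi$.
>    - (b) If $\kappa\ne0$, **assert** that the constraint is $t\notin U_a$, or that it is $t\ge0$ and $\kappa=+1$. Add $\operatorname{tr}(\kappa\tau F)>0$ to $\Phi$.
>    - (c) If $\kappa\neq0$, $s=0$ and the constraint is $t\notin U_a$, also add $F\notin a\Gamma$ to $\Phi$.
> 7. **while** $\Phi$ has a variable $z_i$: $\Phi\gets\text{ElimLead}(\Phi)$.
> 8. **assert** that $\Phi$ has no inequality; **return** true.

The division into small and large variables comes from the pigeonhole principle. In a given solution, one of the $k+1$ intervals $(8^jN_0,8^{j+1}N_0]$, for $0\le j\le k$, contains the level of no variable. We cut at that interval. By Lemma 5, each form $F$ then either vanishes or outweighs $s$, and $\kappa$ records which case occurs.

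This is the only point at which Baker's theorem enters the bounds on the guessed exponents. The small values are never fed back into the coefficients of $\Phi$.

### 6.2 Algorithm 2: elimination of the leading variable

The algorithm receives a bound $H$ on the number of variables and on the heights of the coefficients. The first call uses the $H$ of Section 6.1, and each call multiplies the bound by a fixed constant. The constant $C'$ is chosen in Appendix C. A constraint *contains* $z$ if its leading coefficient is non-zero.

> **Algorithm 2** ElimLead
>
> **Input:** a homogeneous system $\Phi$ with at least one variable.
> **Output of each branch:** a homogeneous system with one variable fewer.
>
> 1. **guess** a variable $z$. Write the form of each constraint $r$ as $c_rz+F'_r$.
> 2. **guess** whether to merge. If so, **guess** another variable $z'$ and $g\in\Gamma$ with exponents of absolute value at most $C'H$. **assert** that the coset of $z$ is $g$ times the coset of $z'$, and **return** $\Phi$ with $gz'$ substituted for $z$.
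> 3. **assert** that no equation contains $z$.
> 4. **guess** a set $S$ of inequalities containing $z$. **assert** that some $\zeta\in E^+$ satisfies $\operatorname{tr}(c_r\zeta)=0$ for all $r\in S$ and $\operatorname{tr}(c_r\zeta)>0$ for all other inequalities $r$ containing $z$. Delete those other inequalities.
> 5. **if** $S\ne\emptyset$, **guess** a pivot $p\in S$. For each $r\in S\setminus\{p\}$, write $c_r=\mu_rc_p$ with $\mu_r$ real. Replace $r$ by $\operatorname{tr}(\tau(F'_r-\mu_rF'_p))>0$ or, if $\mu_r>0$, optionally by $F'_r-\mu_rF'_p=0$. Delete $p$.
> 6. **foreach** exclusion $c_rz+F'_r\notin a\Gamma$ containing $z$: if $c_r\notin a\Gamma$, delete it. Otherwise **guess** a sign and replace it by $\operatorname{tr}(\pm\tau F'_r)>0$.
> 7. **return** the resulting system.

The pairing $(c,\zeta)\mapsto\operatorname{tr}(c\zeta)$ on the plane $E$ is non-degenerate. Hence the coefficients $c_r$ with $r\in S$ lie on one real line, and the non-zero numbers $\mu_r\in K\cap\mathbb R$ in line 5 exist.

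Suppose that $z$ is much larger than every other variable. The direction $\zeta$ of $\tau z$ then decides all inequalities containing $z$, except those in $S$. The inequalities in $S$ bound the single real number $\operatorname{tr}(c_p\tau z)$ from above and below. This number can be given any value by a tiny change of the scale. So line 5 is a Gauss–Jordan step on the tightest lower bound, with an arbitrarily small positive slack. Guessing the pivot, as in [3], keeps the number of constraints from growing.

**Lemma 8.** *Every output of Algorithm 2 has no more constraints than $\Phi$, and has coefficients of height $O(H)$. If some output has a solution, so does $\Phi$. If $\Phi$ has a regular solution, so does some output.*

As an example, take system (1) with $z_i=(x_i,y_i)$, where $y_{k+1}$ is a dummy. Eliminate $z_1$ with $\zeta=(1,1)$. Line 4 deletes $x_1>2^Jx_2$, and pivoting on $y_1-x_1>0$ turns $y_1-x_1<x_2$ into $x_2>0$. The later rounds are alike, and the last variable is removed with $S=\emptyset$. No inequality remains, so (1) is satisfiable.

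**Proposition 9.** *Some branch of Algorithm 1 returns true if and only if its input is satisfiable.*

## 7 Complexity analysis

**Proposition 10.** *Algorithm 1 runs in non-deterministic polynomial time with a PosSLP oracle. If $k$ is bounded by a constant, the oracle is not needed.*

*Proof.* We first bound the guesses. The objects $Q$, $\mathbf q$ and $P$ have polynomial bit size. The number $N^*$ has $O(k\log(k+1)+\log H)$ bits. Line 6 of Algorithm 1 creates at most two constraints per constraint of $\Psi$, and by Lemma 8 their number never increases. After $j\le k$ calls to Algorithm 2, the height bound is $2^{O(j)}H$. So every exponent guessed in a merge has $O(k+\log H)$ bits.

All coefficients, and all the numbers $s$, result from polynomially many field operations and powers with binary exponents. They therefore have circuits of polynomial size. Four kinds of test remain.

- The assertions about periods, cosets and integrality use only modular arithmetic.
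- In line 6(a) of Algorithm 1 we have $|s|\le e^{O(N^*)}$, so Lemma 6(b) applies.
- Line 4 of Algorithm 2 asks whether a linear system in two real unknowns is feasible. The condition $\zeta\in E^+$ splits it into at most four cases. Eliminating the two unknowns takes polynomially many field operations and sign tests.
- To test whether $c\in a\Gamma$, choose $j$ with $a^{(j)}\ne0$. If $c^{(j)}=a^{(j)}\gamma_j^n$, then $|n|=O(h(c)+1)$. Binary search on moduli finds the only candidate for $n$, and an equality test finishes the job.

If $k$ is bounded, then $N^*$ and all height bounds are polynomial in the size of the input. All numbers can then be written in binary. ∎

## 8 Proofs of Theorem 1 and Theorem 2

Consider an existential sentence over $(\mathbb Z,0,1,+,<)$ and the predicates $U_a$. Put it in negation normal form and guess one side of every disjunction. Give each positive literal $t\in U_a$ a variable $y_i$ and an equation $t=y_i$. Name the term in each negative literal by a fresh integer variable. Write the integer variables other than the $y_i$ as differences of natural numbers, and add slack variables to the inequalities.

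The result is a system (2) of polynomial size, in which $k$ is at most the number of occurrences of the predicates. By Propositions 9 and 10, the existential theory is in $\mathrm{NP}^{\mathrm{PosSLP}}$ in both settings.

An irreducible integer LRS with a root $\gamma$ can be written as $u_n=\operatorname{Tr}_{\mathbb Q(\gamma)/\mathbb Q}(a\gamma^n)$ with $a\ne0$. This is because the trace form is non-degenerate, so these sequences exhaust the rational solutions of the recurrence.

*Proof of Theorem 1.* The quotient of the dominant roots is not $-1$, so they form a conjugate pair $\lambda,\bar\lambda$. Thus $U=U_a$ in setting (C). ∎

*Proof of Theorem 2.* The dominant roots $\alpha_0,\beta_0$ are real. Choose even $p,q>0$, with $\alpha_0^p=\beta_0^q$ if the roots are multiplicatively dependent. No other conjugate of $\alpha_0$ has the same modulus. Hence $\alpha=\alpha_0^p$ generates $\mathbb Q(\alpha_0)$ and dominates its own conjugates. Splitting indices modulo $p$ writes $U$ as a union of $p$ predicates with root $\alpha$. The same applies to $V$ and $\beta_0^q$.

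In the independent case we are in setting (R) with $\beta=\beta_0^q$. In the dependent case all predicates have root $\alpha$, and we take for $\beta$ an element of $\{2,3\}$ that is multiplicatively independent of $\alpha$. Rewriting the sentence multiplies the number of occurrences of predicates by a constant. ∎

*Proof of Corollary 3.* Membership follows from the second statement of Proposition 10. Hardness is inherited from existential Presburger arithmetic. ∎

## 9 Future directions

We have not determined the exact complexity of the two theories, which lies between NP and $\mathrm{NP}^{\mathrm{PosSLP}}$. One obstacle is already visible in equations $\sum_i a_i2^{n_i}=\sum_j b_j3^{m_j}$. Lemma 5 allows sporadic solutions whose exponents are exponential in the number of terms. We know neither how to exclude such solutions nor how to verify them in polynomial time.

Irreducibility ensures that when the dominant parts of a sum cancel identically, the minor parts cancel too. For a reducible recurrence the minor parts can survive, and Theorem 1 says nothing about that case.

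With more than two dominant roots in total, the leading exponential no longer lives in a plane. Both the Baker estimate behind Lemma 5 and the single pivot in Algorithm 2 would then need replacements.

## A Proofs from Sections 1 and 3: number-theoretic estimates

We use Baker's theorem in the following form.

**Theorem (Matveev [9]).** *For every number field $K\subset\mathbb C$ there is a constant $C_K$ with the following property. Let $\xi_1,\xi_2,\xi_3\in K^\times$, and let $b_1,b_2,b_3$ be integers of absolute value at most $Y$, where $Y\ge3$. If $\Lambda=\xi_1^{b_1}\xi_2^{b_2}\xi_3^{b_3}-1\ne0$, then*

$$|\Lambda|\ge\exp\Big(-C_K\log Y\prod_{i=1}^3\max(1,h(\xi_i))\Big).$$

### A.1 Proof of Lemma 4

In setting (C), $P\arg\lambda$ is an irrational multiple of $\pi$. So the coset contains elements $g_\nu$ of unbounded modulus whose arguments tend to that of $w$.

In setting (R), the numbers $Pn\log\alpha-Pm\log\beta$ with $n,m\ge n_0$ are dense in $\mathbb R$ for every $n_0$, by Kronecker's theorem. So the coset contains elements $g_\nu$ whose components tend to infinity and satisfy $g_\nu^{(1)}/g_\nu^{(2)}\to w^{(1)}/w^{(2)}$.

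In both cases take $R_\nu=|g_\nu^{(1)}|/|w^{(1)}|$. ∎

### A.2 Proof of Lemma 5

There is $\delta\in(0,1)$ such that, for all $g\in\Gamma_{\ge0}$ and all minor $\sigma$,

$$|\sigma(g)|\le e^{(1-\delta)\ell(g)}\qquad\text{and}\qquad h\big(g^{(2)}/g^{(1)}\big)\ge\delta\,\ell(g). \tag{4}$$

The first bound expresses dominance. For the second, recall that on a finitely generated subgroup of $K^\times$ modulo torsion, the height is the restriction of a norm, by Dirichlet's $S$-unit theorem. Apply this to the group generated by $\bar\lambda/\lambda$, or by $\alpha$ and $\beta$. A balanced element of level at least $b$ belongs to $\Gamma_{\ge0}$.

**One summand.** We claim that there is a constant $C_1\ge3$ with the following property. If $c\in A\setminus\{0\}$ has height at most $Z\ge1$, and $g$ is balanced of level $L\ge C_1Z$, then

$$|\operatorname{tr}(cg)|\ge e^{L-C_1Z\log L}\qquad\text{and}\qquad|\operatorname{Tr}(cg)-\operatorname{tr}(cg)|\le e^{(1-\delta)L+C_1Z}. \tag{5}$$

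The second bound follows from (4). The first is immediate if a component of $c$ is zero. Otherwise

$$\operatorname{tr}(cg)=c^{(1)}g^{(1)}(1-\xi\eta),\qquad \xi=-c^{(2)}/c^{(1)},\qquad \eta=g^{(2)}/g^{(1)}.$$

For large $C_1$ we have $h(\xi)\le2Z<\delta L\le h(\eta)$, so $\xi\eta\ne1$. The number $\eta$ is a product of powers of $\gamma_1$ and $\gamma_2$ with exponents $O(L)$. Matveev's theorem gives $|1-\xi\eta|\ge e^{-O(Z\log L)}$. Since $|c^{(1)}g^{(1)}|\ge e^{L-O(Z)}$, the claim follows.

**Several summands.** Order the summands by decreasing level, and discard the longest initial segment whose sum is zero. Every initial sum $F_j=\sum_{i\le j}c_ig_i$ is now non-zero.

Put $L=\ell(g_1)\ge N$ and $W=C_2\log L$, where $C_2\ge2$ is a constant to be chosen. Let $j$ be the largest index such that $L-\ell(g_i)\le HW^{i-1}$ for all $i\le j$. Put $X=HW^j$.

We have $F_j=cg_1$ with $c=\sum_{i\le j}c_ig_i/g_1\neq 0$. Summing a geometric series gives $h(c)\le Z:=C_3HW^{j-1}$, where the constant $C_3\ge1$ does not depend on $C_2$. If $C_2\ge4C_1C_3$, then $C_1Z\log L\le X/4$.

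Since $\log L\le2kL^{1/(2k)}$, we have $X\le H(2C_2k)^kL^{1/2}$. For $C\ge4C_2/\delta$, the hypothesis $L\ge H^2(Ck)^{2k}$ therefore gives $X\le\delta L/2$. In particular $L\ge C_1Z$, and (5) yields

$$|\operatorname{tr}F_j|\ge e^{L-X/4},\qquad |\operatorname{Tr}F_j-\operatorname{tr}F_j|\le e^{L-X}.$$

By the choice of $j$, every summand after the $j$-th has level less than $L-X$. There are at most $k\le H$ of them, so together they contribute at most $e^{L-X+O(H)}$ to each of $\operatorname{tr}F$ and $\operatorname{Tr}F$.

Now $X\ge C_2H$. For large $C_2$, both $\operatorname{tr}F$ and $\operatorname{Tr}F$ thus differ from $\operatorname{tr}F_j$ by at most $\frac12e^{L-X/4}$. They have the sign of $\operatorname{tr}F_j$, and their absolute values are at least $\frac12e^{L-X/4}\ge e^{L/2}$. ∎

### A.3 Proof of Lemma 6

Let $\gamma$ be a dominant root of the sequence $(u_n)$ defining $U_a$. Write $u_n=\operatorname{Tr}(ag_n)$ with $g_n$ balanced and $\ell(g_n)=n\log|\gamma|+O(1)$.

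(a) For $n\ne n'$ we have $ag_n-ag_{n'}\ne0$. Apply Lemma 5 to this sum with $N=\max(N_1,2\log(R+2))$, for a suitable constant $N_1$. It shows that at most one index with $\ell(g_n)\ge N$ has $u_n$ in the interval. The remaining indices number $O(N)$.

(b) By (5), there is a constant $n_0$ such that $|u_n|\ge1$ and $\log|u_n|=n\log|\gamma|+O(\log n)$ for all $n\ge n_0$. If $u_n=s$ with $n\ge n_0$, then $n=O(N)$, and $n$ is within $O(\log N)$ of $\log|s|/\log|\gamma|$. Binary search locates the latter number to within $1$. We test these $O(\log N)$ candidates and the indices below $n_0$. ∎

### A.4 Solutions of system (1) are large

Write $x_i/x_{i+1}=2^{d_i}$, so that $d_i>J$ and $1<y_i/x_i<1+2^{-d_i}$.

For $i<k$, the quotient of $y_i/x_i$ by $y_{i+1}/x_{i+1}$ has the form $3^f2^{-d_i}$ with $|f|\le d_i$. It differs from $1$, and it does so by at most $2^{-\min(d_i,d_{i+1})}$. Matveev's theorem gives $\min(d_i,d_{i+1})\le C_0\log_2d_i$ for an absolute constant $C_0$.

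For large $J$ the minimum cannot be $d_i$. Hence $d_i\ge2^{d_{i+1}/C_0}$ for all $i<k$. Starting from $d_k>J$, this produces a tower of height $\Omega(k)$. ∎

## B Proof from Section 4: Lemma 7

Let $(\mathbf x,\mathbf y)$ be a solution of (2). The polyhedron $\{\mathbf v\ge\mathbf 0:M\mathbf v=B\mathbf y+\mathbf c\}$ is non-empty, so it has a vertex $\mathbf v$. By Cramer's rule, $\mathbf v=Q\mathbf y+\mathbf q_0$, where $Q$ and $\mathbf q_0$ have polynomial bit size and a common denominator that is a minor of $M$ (or $1$).

Let $\Delta\ge1$ bound the absolute values of the minors of $M$. Consider the cone obtained by intersecting $\ker M$ with a closed orthant containing $\mathbf x-\mathbf v$. By Cramer's rule, it is generated by integer vectors with entries of absolute value at most $\Delta$. By Carathéodory's theorem,

$$\mathbf x-\mathbf v=\sum\nolimits_l\theta_l\boldsymbol\xi_l,\qquad\theta_l\ge0,$$

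with at most $n$ such vectors $\boldsymbol\xi_l$.

Let $W\ge1$ bound the $1$-norms of the $\mathbf w_j$. Let $L$ be a positive integer to be chosen, and put $I=\{l:\theta_l\ge L\}$. For each $l\in I$, choose $r_l$ independently and uniformly among the $L$ integers in $(\theta_l-L,\theta_l]$. Put

$$\mathbf x'=\mathbf x-\sum\nolimits_{l\in I}r_l\boldsymbol\xi_l .$$

This is an integer vector with $M\mathbf x'=M\mathbf x$. The $\boldsymbol\xi_l$ lie in one orthant and $0\le r_l\le\theta_l$, so each coordinate of $\mathbf x'$ lies between those of $\mathbf v$ and $\mathbf x$. Hence $\mathbf x'\ge\mathbf 0$. Moreover $\|\mathbf x'-\mathbf v\|_\infty\le nL\Delta$.

Fix a negated literal $j$. If $\mathbf w_j\cdot\boldsymbol\xi_l=0$ for all $l\in I$, then $\mathbf w_j\cdot\mathbf x'=\mathbf w_j\cdot\mathbf x$ and the literal still holds.

Otherwise pick $l\in I$ with $\mathbf w_j\cdot\boldsymbol\xi_l\ne0$, and fix all choices except $r_l$. Then $\mathbf w_j\cdot\mathbf x'$ takes $L$ distinct values in an interval of length at most $LW\Delta$. By Lemma 6(a), the literal fails with probability $O(\log(LW\Delta+2))/L$.

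For a suitable $L$ of polynomial magnitude, this probability is less than $1/(m+1)$. So some $\mathbf x'$ satisfies all $m$ literals. The vector $\mathbf q=\mathbf q_0+(\mathbf x'-\mathbf v)$ has polynomial bit size, and $\mathbf x'=Q\mathbf y+\mathbf q$. ∎

## C Proofs from Section 6: correctness of the algorithms

### C.1 Proof of Lemma 8

Each constraint is deleted or replaced by one constraint. Each new coefficient arises by $O(1)$ field operations from old coefficients and, in a merge, from an element of height $O(H)$. This proves the first statement.

**A solution of an output extends to $\Phi$.** For a merge, give $z$ the value $gz'$. Suppose instead that the output comes from lines 3–7, and let $(\tau,\mathbf g)$ solve it. Write $f_r=F'_r(\mathbf g)$.

If $S=\emptyset$, put $\omega=0$. Otherwise choose $\varepsilon>0$ and $\omega\in E$ with

$$\operatorname{tr}(c_p\omega)=\varepsilon-\operatorname{tr}(\tau f_p).$$

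This is possible because $c_p\ne0$. With $\mu_p=1$, every $r\in S$ satisfies

$$\operatorname{tr}(c_r\omega)+\operatorname{tr}(\tau f_r)=\mu_r\varepsilon+\operatorname{tr}\big(\tau(f_r-\mu_rf_p)\big). \tag{6}$$

By line 5, the last summand is either positive, or zero with $\mu_r>0$. So we can fix $\varepsilon$ small enough that (6) is positive for all $r\in S$.

Let $\zeta$ be as in line 4. By Lemma 4, there are $g_\nu$ in the coset of $z$ and $R_\nu\to+\infty$ with $g_\nu/R_\nu\to\zeta/\tau$. Put

$$\tau_\nu=(R_\nu\zeta+\omega)/g_\nu .$$

Then $\tau_\nu\to\tau$, so $\tau_\nu\in E^+$ for large $\nu$. We show that the scale $\tau_\nu$, the value $g_\nu$ for $z$, and the values $\mathbf g$ solve $\Phi$ for all large $\nu$.

The equations of $\Phi$, and its exclusions not containing $z$, are unaffected. An inequality $r$ has left-hand side

$$R_\nu\operatorname{tr}(c_r\zeta)+\operatorname{tr}(c_r\omega)+\operatorname{tr}(\tau_\nu f_r).$$

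If $c_r=0$, this tends to $\operatorname{tr}(\tau f_r)>0$. If $r\in S$, it tends to the positive number (6). Otherwise it tends to $+\infty$.

Finally, suppose that an exclusion containing $z$ fails for infinitely many $\nu$. Along a subsequence we then have $cg_\nu+f\in a\Gamma$, where $c\ne0$ is its leading coefficient and $f$ is the value of its least significant part. Both components of $g_\nu$ tend to infinity in modulus.

Choose $j$ with $a^{(j)}\ne0$. In setting (R) the other component of $cg_\nu+f$ is zero, so the other components of $c$ and $f$ are zero. In both settings it follows that $c^{(j)}\neq0$. The numbers

$$\big(c^{(j)}+f^{(j)}/g_\nu^{(j)}\big)\big/a^{(j)}$$

are integer powers of $\gamma_j$, and they converge to $c^{(j)}/a^{(j)}\ne0$. The powers of $\gamma_j$ have no non-zero accumulation point, so these numbers eventually equal their limit. Hence $f=0$ and $c\in a\Gamma$. But when $c\in a\Gamma$, line 6 adds an inequality that forces $f\ne0$. This is a contradiction.

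**A regular solution of $\Phi$ survives in some branch.** Fix a regular solution. Let $z$ be a variable whose value $g$ has the highest level $L$, and write $f_r$ for the value of $F'_r$. Let $C_4$ be a large constant. The implied constants in the bounds $e^{\pm O(H)}$ below do not depend on $C_4$.

Suppose that another variable $z'$ has a value $g'$ of level at least $L-C_4H$. Since $g$ and $g'$ are balanced, the exponents of $g/g'$ are at most $C'H$ in absolute value, where $C'$ depends on $C_4$. This fixes $C'$. The corresponding merge preserves the solution.

Otherwise, the components of every $e^{-L}f_r$ have modulus at most

$$\epsilon=e^{-C_4H+O(H)}.$$

If $c_r\ne0$, then some component of $e^{-L}c_rg$ has modulus at least $e^{-O(H)}$, which exceeds $\epsilon$ for large $C_4$. Hence no equation contains $z$, and line 3 succeeds.

Put $v=e^{-L}\tau g\in E^+$. Both components of $v$ have modulus between $e^{-b}/2$ and $2$. Every inequality $r$ satisfies $\operatorname{tr}(c_rv)>-4\epsilon$. If $\operatorname{tr}(c_rv)>0$ for all inequalities containing $z$, take $S=\emptyset$ and $\zeta=v$.

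If not, pick an inequality $q$ with $c_q\ne0$ and $-4\epsilon<\operatorname{tr}(c_qv)\le0$. The functional $x\mapsto\operatorname{tr}(c_qx)$ on $E$ has norm at least $e^{-O(H)}$. So its kernel contains a point $\zeta$ within distance $\epsilon e^{O(H)}$ of $v$. For large $C_4$, we have $\zeta\in E^+$ and $|\zeta^{(1)}|\ge e^{-b}/4$.

Let $S$ consist of the inequalities whose leading coefficients are non-zero real multiples of $c_q$. Consider any other inequality $r$ containing $z$. Elements of $E$ that are independent over $\mathbb R$ are independent over $\mathbb C$, because $E\cap iE=\{0\}$. Therefore

$$\Theta=c_r^{(1)}c_q^{(2)}-c_r^{(2)}c_q^{(1)}$$

is non-zero. It has height $O(H)$, so $|\Theta|\ge e^{-O(H)}$. Since $\operatorname{tr}(c_q\zeta)=0$, we have $c_q^{(2)}\operatorname{tr}(c_r\zeta)=\Theta\,\zeta^{(1)}$, and thus $|\operatorname{tr}(c_r\zeta)|\ge e^{-O(H)}$.

On the other hand, $\operatorname{tr}(c_r\zeta)\ge-\epsilon e^{O(H)}$, because $\zeta$ is close to $v$. For large $C_4$ these two bounds force $\operatorname{tr}(c_r\zeta)>0$. So line 4 succeeds.

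If $S\neq\emptyset$, we now choose the pivot. Let $V_r>0$ be the value of the left-hand side of inequality $r$. Among the $r\in S$ with $c_r=\theta_rc_q$ and $\theta_r>0$, let $p$ minimise $V_r/\theta_r$. For every $r\in S$,

$$\operatorname{tr}\big(\tau(f_r-\mu_rf_p)\big)=V_r-\mu_rV_p .$$

This number is positive if $\mu_r<0$, and non-negative if $\mu_r>0$. If it is zero, then $f_r-\mu_rf_p=0$ by (3). So one of the replacements allowed in line 5 is satisfied.

In line 6, suppose that $c_r\in a\Gamma$. Then $c_rg\in a\Gamma$, so the exclusion forces $f_r\ne0$. By (3), one of the two signs gives a true inequality. The same scale and the same values of the remaining variables thus form a regular solution of the output. ∎

### C.2 Proof of Proposition 9

In a homogeneous system without variables, every equation and every exclusion is true, and every inequality is false. By Lemma 8, lines 7–8 of Algorithm 1 therefore have two properties. They accept only if $\Phi$ has a solution, and they accept in some branch if $\Phi$ has a regular solution.

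**A satisfiable input is accepted.** By Lemma 7, some choice in line 1 gives a system $\Psi$ with a solution in balanced elements. Fix such a solution and a period $P$.

Choose $N=8^jN_0$ with $0\le j\le k$ such that no variable has level in $(N,8N]$. Declare the variables of level at most $N$ small, and guess their true values. For the large variables, guess their true cosets.

Recall that $N_0\ge CH$ with $C$ large. Hence the large variables have exponents at least $n_1=O(H)$, and line 4 succeeds. Also, every term satisfies $|s|\le e^{N+O(H)}\le e^{2N}$.

Consider a constraint in line 6, and let $f$ be the value of its form $F$. If $f=0$, choose $\kappa=0$. Then $t=s$, and the assertion holds.

If $f\ne0$, let $\kappa$ be the sign of $\operatorname{tr}f$. By Lemma 5, $\operatorname{Tr}f$ has sign $\kappa$, and both traces have absolute value at least $e^{4N}>|s|$. So $t$ is non-zero and has sign $\kappa$, and the assertion in line 6(b) holds.

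Suppose that line 6(c) adds an exclusion, and that $f=aw$ with $w\in\Gamma$. Since $|\operatorname{tr}f|\ge e^{4N}$, the exponent of $w$ on which $aw$ depends is positive. Then $t=\operatorname{Tr}(aw)\in U_a$, contrary to the constraint. So the exclusion holds.

Thus the large values solve $\Phi$ with scale $1$. The inequalities are strict, so we can perturb the scale slightly to make the solution regular. Some branch accepts.

**An accepted input is satisfiable.** Take an accepting branch, and a solution $(\tau,\mathbf g)$ of the system $\Phi$ built in line 6. By Lemma 4, there are $w_\nu\in\Gamma^P$ and $R_\nu\to+\infty$ with $w_\nu/R_\nu\to\tau$. Give the large variables the values $w_\nu\mathbf g$, and keep the guessed small values. We show that this solves $\Psi$ for all large $\nu$.

The exponents of the large variables tend to $+\infty$ within the guessed cosets. So these values lie in $\Gamma_{\ge0}$, and the integrality constraints hold by line 4.

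Any other term has value $\operatorname{Tr}(w_\nu f)+s$, where $f=F(\mathbf g)\in A$. If $\kappa=0$, then $f=0$, and the constraint holds by line 6(a).

If $\kappa\ne0$, then (4) gives $\operatorname{Tr}(w_\nu f)/R_\nu\to\operatorname{tr}(\tau f)$, and this limit has sign $\kappa$. So the term tends to $+\infty$ or $-\infty$ according to $\kappa$. This settles the constraints $t\ge0$.

It remains to consider $t\notin U_a$ with $\kappa\ne0$. Suppose that, for infinitely many $\nu$,

$$\operatorname{Tr}(w_\nu f)+s=\operatorname{Tr}(av_\nu)$$

with $v_\nu\in\Gamma_{\ge0}$ balanced. The left-hand side tends to infinity in absolute value, so $\ell(v_\nu)\to\infty$.

The ratio $|w_\nu^{(1)}/w_\nu^{(2)}|$ converges to a positive number. Hence each $w_\nu$ is a balanced element times one of finitely many elements of $\Gamma$, and the levels of these balanced elements tend to infinity. Lemma 5 therefore applies to the two-term sums $w_\nu f-av_\nu$, with a fixed height bound and with $N\to\infty$.

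These sums have constant trace $-s$, so they are zero for large $\nu$. Consequently $s=0$ and $f\in a\Gamma$. This contradicts the exclusion added in line 6(c).

Hence $\Psi$ has a solution, and so does the input system. ∎
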